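\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calW}{{\mathcal W}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\len}{sl}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
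\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Undecidability of decomposition]{Undecidability of the decomposition
problem for division algebras of prime exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every prime $p$ there is a rational function field over
$\F_p$ over which no algorithm decides whether a central division algebra of
exponent $p$ is a tensor product of cyclic algebras of degree $p$. The symbol
length and the essential dimension of such algebras are not computable either.
The proof uses the Cartier operator to encode the existence of a rational point
on a projective variety. It also produces division algebras that become tensor
products of this kind only after an extension of degree prime to $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $p$ be a prime, and call a cyclic algebra of degree $p$ a \emph{symbol}.
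Suppose that the field $F$ has characteristic $p$ or contains a primitive
$p$-th root of unity. By theorems of Teichm\"uller and of Merkurjev and Suslin,
every central simple $F$-algebra $A$ of exponent $p$ is Brauer equivalent to a
tensor product of symbols (see \cite{GS}). The least possible number of factors
is the \emph{symbol length} $\len(A)$. We say that $A$ is \emph{totally
decomposable} if it is isomorphic to a tensor product of symbols. For a
division algebra of degree $p^r$ this means that $\len(A)=r$.

The problem of telling which algebras are totally decomposable goes back to
Albert, who showed that every algebra of degree $4$ and exponent $2$ is
(\cite{Al}). Over a global field every division algebra of exponent $p$ is
itself a symbol. The first indecomposable algebras of degree $8$ and exponent
$2$ were found by Amitsur, Rowen and Tignol (\cite{ART}). Rowen gave examples
in characteristic $2$ (\cite{Ro}), and Tignol treated odd exponent (\cite{Ti}).
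Karpenko proved indecomposability by means of torsion in the Chow groups of
Severi--Brauer varieties (\cite{Kar}), and McKinnie studied abelian crossed
products in characteristic $p$ (\cite{Mc1}). Lower bounds for symbol length and
essential dimension in characteristic $p$ were obtained from differential forms
and valuations in \cite{Mc2,CM}.

These results provide obstructions to decomposition, and they leave open
whether there is a general criterion that can be checked. A related issue is the
effect of extensions of degree prime to $p$. Karpenko's obstruction survives
such extensions. Brussel showed that an indecomposable algebra of exponent
larger than $p$ can decompose after one (\cite{Br}), but we know of no earlier
example of a division algebra of exponent $p$ that becomes totally decomposable
in this way.

In this paper we show that no effective criterion exists: total decomposability
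is undecidable for division algebras of one fixed degree over one fixed field
$\F_p(t_1,\dots,t_n)$. For $p=2$ this says that one cannot decide whether a
division algebra is a tensor product of quaternion algebras. The reason is that
total decomposability can be made equivalent to the existence of a rational
point on a prescribed projective variety. We can therefore apply the negative
solution of Hilbert's Tenth Problem over $\F_p(t)$ by Pheidas and Videla
(\cite{Ph2,Vi}), which Boege and Yashfe recently applied to the recognition of
algebraic matroids (\cite{BY}). Taking the variety to be finite, we find that
total decomposability does not descend along extensions of degree prime to $p$,
and that the symbol length can drop by an arbitrarily large amount. All of our
algebras have exponent equal to the characteristic.

In Section~\ref{forms} we state the results, attach a Brauer class to a system
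of differential forms, and bound its symbol length from both sides.
Section~\ref{index} determines the index of this class. In
Section~\ref{system} we build a system of forms from a projective variety, and
in Section~\ref{undec} we deduce undecidability. Two lemmas that put
polynomial equations into the shape we need are proved in the appendix.

\section{Using differential forms to count symbols}\label{forms}

\subsection{Statement of results}
For an algebra $A$ of exponent $p$ over a field $F$ of characteristic $p$, the
\emph{essential dimension} $\ed(A)$ will be the least transcendence degree over
$\F_p$ of a subfield $F_0\subseteq F$ such that $A$ is obtained from an
$F_0$-algebra of exponent $p$. Algebras are given to an algorithm by their
structure constants. Our main result is the following.

\begin{theorem}\label{main}
Let $p$ be a prime and let $c\geq 0$ be an integer. There are integers $n$ and
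$r$ with the following properties. No algorithm decides whether a given central
division algebra of degree $p^r$ and exponent $p$ over $\F_p(t_1,\dots,t_n)$ is
totally decomposable. No algorithm computes the symbol length or the essential
dimension of such an algebra with an error of at most $c$.
\end{theorem}

Let $k$ be a field of characteristic $p$ with a finite $p$-basis
$\tau_1,\dots,\tau_e$. We call an extension $E/k$ \emph{admissible} if
$\tau_1,\dots,\tau_e$ is also a $p$-basis of $E$. Separable algebraic
extensions are admissible. Theorem~\ref{main} will be deduced from the next
statement.

\begin{theorem}\label{universal}
Let $V$ be a projective scheme over $k$ that has a closed point of degree prime
to $p$, and let $g\geq 1$. There are a finite tuple $\mathbf t$ of
indeterminates, an integer $r$, and a central division algebra $D$ of degree
$p^r$ and exponent $p$ over $k(\mathbf t)$, such that for every admissible
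extension $E/k$ the algebra $D_E=D\otimes_{k(\mathbf t)}E(\mathbf t)$ is a
division algebra and the following hold.
\begin{enumerate}
\item If $V(E)\neq\emptyset$, then $D_E$ is totally decomposable.
\item If $V(E)=\emptyset$, then $\len(D_E)\geq r+g$.
\end{enumerate}
The length of $\mathbf t$ and the integer $r$ depend only on $e$, on $g$, on the
dimension of the ambient projective space, and on the number and the degrees of
the equations of $V$.
\end{theorem}

If $k=\F_p$ and $V$ consists of two closed points of degrees $p$ and $p+1$, we
obtain the following.

\begin{corollary}\label{descent}
For every prime $p$ and every $g\geq1$ there is a division algebra of exponent
$p$ and of some degree $p^r$ over a rational function field over $\F_p$ which
has symbol length at least $r+g$, and which becomes a totally decomposable
division algebra over each of the constant field extensions of degrees $p$
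and~$p+1$.
\end{corollary}

\subsection{Idea of proof}
In characteristic $p$ a Brauer class of exponent $p$ is represented by a
$1$-form $\omega$. For the forms that we use, the class is a sum of $r$ symbols
only if $\omega=dh+\sum_{i\le r}a_i\,db_i$. A single form can store a whole
system $\omega_1,\dots,\omega_m$. We take $\omega=\sum u_j\eta_j$, where the
$u_j$ are indeterminates and $\eta_j$ is a closed form that the Cartier
operator sends to $\omega_j$. A short expression for $\omega$ then gives many
derivations $X$ with $\sum u_j\,\omega_j(X)^p=0$, and this one equation forces
every $\omega_j(X)$ to vanish. Finally we choose the system so that it
annihilates a large Lie algebra of derivations only if $V$ has a point.

\begin{notation}
All fields have characteristic $p$, and in Sections~\ref{forms}--\ref{system}
they have finite $p$-bases. We write $\Omega_F$ for the space of absolute
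differentials of $F$, and $\Der(F)$ for its dual, the space of derivations of
$F$. We put $\dlog b=db/b$. The symbol $[a,b)$ is generated by elements
$\mathbf i,\mathbf j$ with
\[
\mathbf i^p-\mathbf i=a,\qquad \mathbf j^p=b,\qquad
\mathbf j\mathbf i=(\mathbf i+1)\mathbf j .
\]
Every cyclic algebra of degree $p$ has this form.
\end{notation}

We need two classical facts. The Cartier operator $\calC$ is an additive map
from the closed forms in $\Omega_F$ onto $\Omega_F$. Its kernel consists of the
exact forms, it satisfies $\calC(a^p\dlog b)=a\dlog b$, and
\begin{equation}\label{cartier}
(\calC\eta)(X)^p=\eta(X^p)-X^{p-1}\bigl(\eta(X)\bigr)
\end{equation}
for every closed $\eta$ and every $X\in\Der(F)$ (\cite[Chapter 2]{Ca}). The
second fact is due to Kato (see \cite[Section 9.2]{GS}).

\begin{theorem}\label{kato}
There is an additive surjection $\omega\mapsto[\omega]$ from $\Omega_F$ onto
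the $p$-torsion of $\Br(F)$ which sends $a\dlog b$ to the class of $[a,b)$. Its
kernel consists of the forms $\xi-\calC\xi$ with $\xi$ closed.
\end{theorem}

\subsection{From Brauer classes to forms}
We first show that for a form with a simple pole the kernel in
Theorem~\ref{kato} can be replaced by the exact forms. The argument compares
leading terms, as in Kato's theory of Swan conductors (\cite{Kat}).

\begin{lemma}\label{leading}
Let $F=K(\pi)$ with $\pi$ transcendental over $K$, and let
$\omega\in\pi^{-1}\Omega_K$. If $[\omega]$ is a sum of $r$ symbols, then
$\omega=dh+\sum_{i=1}^r a_i\,db_i$ for some $h,a_i,b_i\in F$.
\end{lemma}

\begin{proof}
Let $v$ be the $\pi$-adic valuation. We expand elements of $F$ as Laurent
series in $\pi$, and forms as Laurent series with coefficients in
$\Omega_K\oplus K\dlog\pi$. For $b\in F^\times$ let $\bar b\in K\pi^{v(b)}$ be
its leading term. Then $\dlog b$ has no terms of negative degree, and its
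constant term is $\dlog\bar b$.

Let $M$ be the field generated over $F^p$ by the second entries of the $r$
symbols, and let $J\subseteq\Omega_F$ be the $F$-span of $dM$. Decreasing $r$
if necessary, we may assume that $[M:F^p]=p^r$. By Theorem~\ref{kato} there is
a closed form $\xi$ with
\begin{equation}\label{cong}
\omega\equiv\xi-\calC\xi \pmod J.
\end{equation}

The degree of $F/F^p$ is the product of its ramification index $p$ and its
residue degree $[K:K^p]$. By the fundamental inequality, the corresponding
equality holds for both $M/F^p$ and $F/M$. In each of these two steps, lift a
relative $p$-basis of the residue field extension, and add an element of
valuation $1$ if the step is ramified. This gives a $p$-basis $b_1,\dots,b_N$
of $F$ such that $M=F^p(b_1,\dots,b_r)$ and such that
$\bar b_1,\dots,\bar b_N$ is also a $p$-basis of $F$. The last property has two
consequences. First, if $I$ runs over $\{0,\dots,p-1\}^N$, then
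\begin{equation}\label{orth}
v\Bigl(\sum_I h_I^p\,b^I\Bigr)=\min_I v(h_I^p\,b^I)\qquad(h_I\in F).
\end{equation}
Second, the expansion of a form $\sum f_i\dlog b_i$ starts in degree
$\min v(f_i)$.

Write $\calC\xi=\sum c_i\dlog b_i$. Then $\xi=\sum c_i^p\dlog b_i+dh$ for some
$h=\sum_I h_I^p\,b^I$. Without affecting (\ref{cong}), we may replace $c_i$ by
$0$ for $i\leq r$, and $h_I$ by $0$ whenever $I_i=0$ for all $i>r$. For $i>r$
the coefficient of $\dlog b_i$ in $\omega$ is now
\begin{equation}\label{coeff}
c_i^p+\sum_I I_i\,h_I^p\,b^I-c_i ,
\end{equation}
and it has valuation at least $-1$.

Let $\mu$ be the minimum of all $v(c_i^p)$ and $v(h_I^pb^I)$, and suppose that
$\mu<-1$. Choose $i>r$ so that the minimum is attained by $c_i^p$ or by a term
with $I_i\neq0$. By (\ref{orth}), and because $v(c_i)\geq\mu/p>\mu$, the element
(\ref{coeff}) has valuation $\mu$. This is a contradiction. Hence $v(h)\geq-1$,
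and $v(c_i)\geq0$ for all $i$. We therefore have
\[
\omega=dh+\sum_{i>r}(c_i^p-c_i)\dlog b_i+\sum_{i\leq r}f_i\dlog b_i
\]
with $v(f_i)\geq-1$. Denote the term of degree $-1$ by a subscript $-1$.
Comparing these terms gives
$\omega=d(h_{-1})+\sum_{i\leq r}(f_i)_{-1}\dlog\bar b_i$.
\end{proof}

\subsection{From a system of forms to a Brauer class}

\begin{notation}\label{alpha}
Let $\kappa$ be a field, let $N=\dim\Omega_\kappa$, and let
$\omega_1,\dots,\omega_m\in\Omega_\kappa$ with $m\geq1$. Write each $\omega_j$
as a sum of terms $a\dlog b$, and let $\eta_j$ be the sum of the corresponding
terms $a^p\dlog b$. Thus $\eta_j$ is closed and $\calC\eta_j=\omega_j$. Take
indeterminates $u_j,w_j$ and put
\[
F=\kappa(u_1,\dots,u_m,w_1,\dots,w_m),\qquad
\omega=\sum_{j=1}^m u_j(\eta_j+dw_j),\qquad \alpha=[\omega]\in\Br(F).
\]
\end{notation}

\begin{proposition}\label{upper}
If all the $\omega_j$ lie in the span of the differentials of $h$ elements of
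$\kappa$, then $\len(\alpha)\leq m+h$.
\end{proposition}

\begin{proof}
We can write $\omega_j=\sum_{i=1}^h a_{ji}\dlog b_i$. Then
$\eta_j=\sum_i a_{ji}^p\dlog b_i+df_j$ for some $f_j\in\kappa$, so
\[
\omega=\sum_{i=1}^h\Bigl(\sum_j u_ja_{ji}^p\Bigr)\dlog b_i
+\sum_{j=1}^m u_j\,d(f_j+w_j).\qedhere
\]
\end{proof}

\begin{proposition}\label{lower}
There is an $F$-subspace $\calG\subseteq\Der(F)$, closed under brackets and
annihilated by $\omega_1,\dots,\omega_m$, such that the restrictions of its
elements to $\kappa$ form an $F$-space of dimension at least
$N+m-\len(\alpha)$.
\end{proposition}

\begin{proof}
Lemma~\ref{leading} applies with $\pi=1/u_1$ and with $K$ generated over
$\kappa$ by the $w_j$ and the $u_j/u_1$. So $\omega=dh+\sum a_i\,db_i$, where
the sum has $\len(\alpha)$ terms. Define
\begin{align*}
\calF&=\{X\in\Der(F): Xb_i=0\text{ for all }i\},\\
\calG&=\{X\in\calF: Xu_j=0\text{ for all }j\},\\
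\calG_0&=\{X\in\calG: X|_\kappa=0\}.
\end{align*}
These spaces are closed under brackets and under $p$-th powers, and
$\dim\calF\geq N+2m-\len(\alpha)$.

Let $X\in\calG$. Then $\omega(X)=Xh$ and $\omega(X^p)=X^ph$. Since $X$ kills
the $u_j$, formula (\ref{cartier}) applied to the closed forms $\eta_j+dw_j$
gives
\[
0=\omega(X^p)-X^{p-1}\bigl(\omega(X)\bigr)=\sum_j u_j\,\omega_j(X)^p .
\]
The $u_j$ are linearly independent over $F^p$, so $\omega_j(X)=0$ for all $j$.

The $2$-form $d\omega=\sum da_i\wedge db_i$ vanishes on $\calF$, and it equals
$\sum du_j\wedge(\eta_j+dw_j)$. Hence $\sum_j (Xu_j)(Yw_j)=0$ for $X\in\calF$
and $Y\in\calG_0$. The maps $X\mapsto(Xu_j)_j$ and $Y\mapsto(Yw_j)_j$ thus embed
$\calF/\calG$ and $\calG_0$ as orthogonal subspaces of $F^m$. It follows that
$\dim\calG/\calG_0\geq\dim\calF-m$.
\end{proof}

\section{Computing the index}\label{index}

We keep Notation~\ref{alpha}, write $u=(u_1,\dots,u_m)$, and put
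$s_j=u_j^{1/p}$ and $s=(s_1,\dots,s_m)$. In this section we give a condition
under which the product of symbols in Proposition~\ref{upper} is a division
algebra. Both lemmas use the standard fact that a filtered ring whose
associated graded ring is a domain is itself a domain.

\begin{lemma}\label{division}
Let $b_1,\dots,b_h\in\kappa^\times$, and let $A_1,\dots,A_h$ be linear forms in
$s$ over $\kappa$. If the $2h$ differentials $dA_i,db_i$ are linearly
independent in $\Omega_{\kappa(s)}$, then $\bigotimes_i[A_i,b_i)$ is a division
algebra over $\kappa(s)$.
\end{lemma}

\begin{proof}
The standard generators $\mathbf i_i,\mathbf j_i$ generate a
$\kappa[s]$-subalgebra $R$, which is free on the monomials with exponents less
than $p$. Filter $R$ by giving $s_j$, $\mathbf i_i$ and $\mathbf j_i$ the
degrees $p$, $1$ and $0$. The associated graded ring is the commutative ring
obtained from $\kappa[s]$ by formally adjoining $p$-th roots of the $A_i$ and
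the $b_i$. It is a domain because these elements are $p$-independent. So $R$ is
a domain, and $R\otimes_{\kappa[s]}\kappa(s)$ is a division algebra.
\end{proof}

\begin{lemma}\label{weyl}
For $\beta\in\Br(\kappa(u))$ we have
$\ind\bigl(\beta_F+[\sum_j u_j\,dw_j]\bigr)=p^m\ind(\beta_{\kappa(s)})$.
\end{lemma}

\begin{proof}
Let $\calW=\kappa(s)[\partial_1,\dots,\partial_m]$ be the skew polynomial ring
in commuting variables $\partial_j$ with
$\partial_ja-a\partial_j=\partial a/\partial s_j$. The elements $\partial_j^p$
are central, and we identify them with the $w_j$. Then $\calW$ is free of rank
$p^{2m}$ over $Z=\kappa(u)[w_1,\dots,w_m]$. We have
\[
(s_j\partial_j)^p-s_j\partial_j=u_jw_j,\qquad
\partial_j(s_j\partial_j)=(s_j\partial_j+1)\partial_j .
\]
Comparing dimensions, we see that
$\calW\otimes_ZF\cong\bigotimes_j[u_jw_j,w_j)$, which has class
$[\sum u_j\,dw_j]$.

Let $B$ represent $\beta$, and write $B\otimes_{\kappa(u)}\kappa(s)=M_d(\Delta)$
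with $\Delta$ a division algebra. The ring $R=B\otimes_{\kappa(u)}\calW$
contains $M_d(\Delta)$, so $R\cong M_d(R')$ with $R'=e_{11}Re_{11}$. Filter
$R'$ by the degree in the $\partial_j$. The associated graded ring is a
polynomial ring over $\Delta$ in $m$ central variables, so $R'$ is a domain.
Hence $R'\otimes_ZF$ is a division algebra in the class in question, and its
degree is $p^m\deg(B)/d=p^m\deg\Delta$.
\end{proof}

\begin{proposition}\label{exact}
Suppose that $\omega_1,\dots,\omega_m$ are linearly independent and that
$N=m+2\nu$. Let $\calD\subseteq\Der(\kappa)$ be their common kernel, and suppose
that some linear combination of the $d\omega_j$ is nondegenerate on $\calD$. If
all the $\omega_j$ lie in the span of the differentials of $m+\nu$ elements of
$\kappa$, then $\alpha$ is the class of a totally decomposable division algebra
of degree $p^{2m+\nu}$.
\end{proposition}

\begin{proof}
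Put $h=m+\nu$, and write $\omega_j=\sum_{i=1}^h a_{ji}\dlog b_i$ and
$A_i=\sum_j s_ja_{ji}$. Let $\beta=[\sum u_j\eta_j]\in\Br(\kappa(u))$. Over
$\kappa(s)$ the form $\sum s_j^p\eta_j$ is closed, and $\calC$ sends it to
$\sum s_j\omega_j=\sum A_i\dlog b_i$. So $\beta_{\kappa(s)}$ is the class of
$\bigotimes_i[A_i,b_i)$.

Consider the $2$-form
\[
\sum_{i=1}^h dA_i\wedge\dlog b_i=\sum_j ds_j\wedge\omega_j+\sum_j s_j\,d\omega_j
\]
on the $2h$-dimensional space $\Der(\kappa(s))$, and let $X$ lie in its radical.
Pairing $X$ with $\partial/\partial s_j$ gives $\omega_j(X)=0$. The form
$\sum s_j\,d\omega_j$ is nondegenerate on $\calD\otimes\kappa(s)$, because one of
its specializations is. So pairing $X$ with $\calD$ gives $X|_\kappa=0$. Then
$\sum(Xs_j)\,\omega_j=0$, and $X=0$. Thus the $2$-form is nondegenerate, and the
$dA_i,db_i$ are linearly independent.

By Lemmas~\ref{division} and~\ref{weyl} we have $\ind(\alpha)=p^{m+h}$. By
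Proposition~\ref{upper}, $\alpha$ is a sum of $m+h$ symbols.
\end{proof}

\section{Constructing a system of forms from a variety}\label{system}

We will describe $V$ by equations of a special shape.

\begin{definition}
Let $P=P_1\oplus\dots\oplus P_l$ with $P_i=k^2$, and write $a_i$ for the
component of $a\in P$ in $P_i$. A \emph{trilinear system} is a finite list
$\calE$ of cubic forms on $P$, each of the shape $f(a)=\phi(a_i,a_j,a_h)$ with
$i,j,h$ distinct and $\phi$ trilinear. A \emph{solution} over an extension $E$
of $k$ is a choice of lines $\ell_i\subseteq P_i\otimes E$ such that every
$f\in\calE$ vanishes on $L=\ell_1\oplus\dots\oplus\ell_l$.
\end{definition}

\begin{notation}
Fix a trilinear system $\calE$. Put $q_i(a,b)=\det(a_i,b_i)$ and $q=\sum q_i$.
The form $q$ is alternating and nondegenerate, and each sum of lines
$L=\bigoplus\ell_i$ is its own orthogonal complement. For $f\in\calE$ as above,
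put
\begin{align*}
f_1(a;b)&=\phi(b_i,a_j,a_h)+\phi(a_i,b_j,a_h)+\phi(a_i,a_j,b_h),\\
T_f(a,b,c)&=f_1(a+b;c)-f_1(a;c)-f_1(b;c).
\end{align*}
The form $T_f$ is symmetric and trilinear. Because $i,j,h$ are distinct, the
vanishing on $L$ of any one of $f$, $f_1$, $T_f$ implies that of the other two,
in every characteristic. Define a bilinear product on $P$ by
$q(c,a\star_f b)=T_f(c,a,b)$. We drop the index $f$ when it is clear.
\end{notation}

Take vectors of indeterminates $y^1,y^2,y^3,y^4$, and $x^f,\zeta^f$ for each
$f\in\calE$, each having one entry for every coordinate of $P$. Write $y=y^1$.
The total number of these indeterminates is $2\nu_0$, where
\[
\nu_0=4l+2l\,|\calE| .
\]
Let $\Theta$ be the following list of $1$-forms:
\begin{gather}
q_i(y^a,dy^b)\qquad(1\leq i\leq l,\ 1\leq a<b\leq4),\label{formsA}\\
q(y,dx^f),\qquad q(y,d\zeta^f),\qquad q(x^f,d\zeta^f)-f_1(x^f;dy)
\qquad(f\in\calE).\label{formsB}
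\end{gather}
For each $\theta\in\Theta$ take a further indeterminate $z_\theta$ and put
$\omega_\theta=dz_\theta-\theta$. Let $\kappa_0$ be the field generated over $k$
by all of these indeterminates.

\begin{lemma}\label{integrals}
If $\calE$ has a solution over $k$, then all the $\omega_\theta$ lie in the span
of $d\tau_1,\dots,d\tau_e$ and the differentials of $\nu_0+|\Theta|$ elements of
$\kappa_0$.
\end{lemma}

\begin{proof}
Let $L=\bigoplus\ell_i$ be a solution. Choose a complementary line to each
$\ell_i$, and let $L''$ be the sum of these lines. Write $a=a'+a''$ according
to $P=L\oplus L''$. Let $J$ be the span of the $d\tau_i$ and of the
differentials of the $\nu_0$ coordinates of the vectors
\[
(y^a)'',\qquad (x^f)'',\qquad \bigl(\zeta^f-(x^f)''\star_f y'\bigr)'' .
\]
It suffices to show that each $\theta\in\Theta$ is congruent modulo $J$ to an
exact form $dh_\theta$, since then $\omega_\theta\equiv d(z_\theta-h_\theta)$.
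Note that $J$ contains the differentials of all elements of $k$.

Modulo $J$ we have $q_i(y^a,dy^b)\equiv d\,q_i\bigl((y^a)'',(y^b)'\bigr)$ and
$q(y,dx)\equiv d\,q(y'',x')$. Also $d\zeta\equiv d\zeta'+(x''\star dy')''$, so
for $a=x$ or $a=y$ we get
\[
q(a,d\zeta)\equiv q(a'',d\zeta')+T(a',x'',dy').
\]
For $a=y$ the right side is congruent to
$d\bigl(q(y'',\zeta')+f_1(y';x'')\bigr)$. Finally, $f_1$ vanishes on $L$, and
hence $f_1(x;dy)\equiv T(x',x'',dy')+f_1(x'';dy')$. Therefore
\[
q(x,d\zeta)-f_1(x;dy)\equiv d\bigl(q(x'',\zeta')-f_1(x'';y')\bigr).\qedhere
\]
\end{proof}

For the converse we need the $2$-forms $d\theta$. Let $X$ and $Y$ be $k$-linear
derivations of a field containing $\kappa_0$. Put
$\epsilon^f(X)=X\zeta^f-x^f\star_f Xy$, and call the vectors
\[
Xy^1,\dots,Xy^4,\qquad Xx^f,\ \epsilon^f(X)\quad(f\in\calE)
\]
the \emph{components} of $X$. If all the $\omega_\theta$ annihilate $X$, then
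its components determine $X|_{\kappa_0}$. Using the symmetry of $T$, we find
that the values $d\theta(X,Y)$ for the forms in (\ref{formsA}) and
(\ref{formsB}) are, in order,
\begin{gather}
q_i(Xy^a,Yy^b)-q_i(Yy^a,Xy^b),\label{dA}\\
q(Xy,Yx)-q(Yy,Xx),\qquad
q\bigl(Xy,\epsilon(Y)\bigr)-q\bigl(Yy,\epsilon(X)\bigr),\label{dB}\\
q\bigl(Xx,\epsilon(Y)\bigr)-q\bigl(Yx,\epsilon(X)\bigr).\label{dC}
\end{gather}
We group the $2\nu_0$ coordinates of the components into \emph{blocks}. For
each $i$ there are two blocks $(Xy_i^1,Xy_i^2)$ and $(Xy_i^3,Xy_i^4)$ of
dimension $4$, and for each $f$ there is a block $(Xx^f,\epsilon^f(X))$ of
dimension $4l$. For every block, one of the forms (\ref{dA}), (\ref{dC})
involves only that block and is nondegenerate on it.

\begin{lemma}\label{rigid}
Let $F$ be a field containing $\kappa_0$. Let $\calG$ be an $F$-space of
$k$-linear derivations of $F$ which is closed under brackets and annihilated by
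all the $\omega_\theta$. If $\calE$ has no solution over $F$, then the
restrictions to $\kappa_0$ of the elements of $\calG$ form a space of dimension
at most $\nu_0-1$.
\end{lemma}

\begin{proof}
Let $W\subseteq F^{2\nu_0}$ be the space of components of the elements of
$\calG$. We assume that $\dim W\geq\nu_0$ and produce a solution. Since $\calG$
is closed under brackets, the forms $d\omega_\theta=-d\theta$ vanish on it. So
the projection of $W$ to each block is isotropic and has at most half the
dimension of the block. It follows that each projection has exactly half the
dimension, and that $W$ is the direct sum of its projections.

Take $X,Y\in\calG$ whose components are supported in the first and in the second
block of index $i$, respectively. Then (\ref{dA}) shows that
$\det(Xy^a_i,Yy^b_i)=0$ for $a\in\{1,2\}$ and $b\in\{3,4\}$. Both projections
are nonzero, so all the vectors $Xy_i^a$ and $Yy_i^b$ that occur lie on one line
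$\ell_i$. By dimension, both projections equal $\ell_i\oplus\ell_i$. Put
$L=\bigoplus\ell_i$.

Fix $f\in\calE$. Apply (\ref{dB}) to an $X$ whose only nonzero component is an
arbitrary vector $Xy\in L$, and to a $Y$ supported in the block of $f$. We find
that $Yx$ and $\epsilon(Y)$ are orthogonal to $L$, and so lie in $L$. By
dimension, the projection of $W$ to the block of $f$ is $L\oplus L$.

Now let $a,b\in L$. Choose $X,Y\in\calG$ with $Xx=a$ and $Yy=b$, and with all
their other components zero. Then $X\zeta=x\star Xy$ and $Y\zeta=x\star Yy$, so
\begin{align*}
\epsilon([X,Y])&=X(x\star Yy)-Y(x\star Xy)-x\star[X,Y]y\\
&=Xx\star Yy-Yx\star Xy=a\star b .
\end{align*}
As $[X,Y]\in\calG$, this vector lies in $L$. Hence
$T_f(c,a,b)=q(c,a\star b)=0$ for all $a,b,c\in L$, and $L$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Let $\calE$ be the trilinear system attached to $V$ by Lemma~\ref{trilinear} of
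the appendix. Take $g$ disjoint copies of the indeterminates that generate
$\kappa_0$, and let $\kappa$ be the field that they generate over $k$. Let
$\omega_1,\dots,\omega_m$ consist of $d\tau_1,\dots,d\tau_e$ and the forms
$\omega_\theta$ of all the copies. Put
\[
m=e+g\,|\Theta|,\qquad \nu=g\nu_0,\qquad r=2m+\nu .
\]
The $\omega_j$ are linearly independent, and $N=\dim\Omega_\kappa=m+2\nu$. The
components in all the copies are coordinates on their common kernel $\calD$.
Adding up the forms $d\omega_\theta$ that belong to the blocks, we get a
nondegenerate form on $\calD$.

Let $F=k(\mathbf t)$ and $\alpha\in\Br(F)$ be as in Notation~\ref{alpha}, and
let $D$ be the division algebra in the class $\alpha$. If $E/k$ is admissible,
then the same construction over $E$ gives the restriction $\alpha_E$ of $\alpha$
to $E(\mathbf t)$.

Suppose that $V(E)\neq\emptyset$. By Lemma~\ref{integrals} over $E$, the
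$\omega_j$ lie in the span of $e+g(\nu_0+|\Theta|)=m+\nu$ exact forms. By
Proposition~\ref{exact}, $\alpha_E$ is the class of a totally decomposable
division algebra of degree $p^r$.

For an arbitrary admissible $E$, the hypothesis on $V$ provides a finite
extension $E'/E$ of degree prime to $p$ with $V(E')\neq\emptyset$. This
extension is separable, so $E'$ is admissible, and
$\ind(\alpha_E)=\ind(\alpha_{E'})=p^r$. Thus $D$ has degree $p^r$ and exponent
$p$, every $D_E$ is a division algebra, and (1) holds.

Suppose that $V(E)=\emptyset$. Then $V(E(\mathbf t))=\emptyset$, since a point
of a projective scheme can be specialized one variable at a time. Let $\calG$ be
given by Proposition~\ref{lower} for $\alpha_E$. Its elements kill the $p$-basis
$\tau_1,\dots,\tau_e$ of $E$, so they are $E$-linear. Lemma~\ref{rigid}, applied
over $E$ to each of the $g$ copies, gives
\[
N+m-\len(\alpha_E)\leq g(\nu_0-1)=\nu-g .
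\]
This is the inequality $\len(\alpha_E)\geq r+g$ of (2). The last assertion of
the theorem holds because $m$ and $\nu$ depend only on $e$, $g$, $l$ and
$|\calE|$.
\end{proof}

\section{Undecidability}\label{undec}

In this section $k=\F_p(t)$. Pheidas (\cite{Ph1,Ph2}) for odd $p$, and Videla
(\cite{Vi}) for $p=2$, gave a positive existential interpretation of
$\langle\Z_{\geq0},+,\cdot\rangle$ in $k$, in which $i$ is represented by the
elements of order $i$ at $t=0$. Together with the theorem of Davis, Putnam,
Robinson and Matiyasevich (\cite{Ma}), this yields the following.

\begin{theorem}\label{h10}
For every recursively enumerable set $S\subseteq\Z_{\geq0}$ there is a finite
system $G(a,\mathbf y)=0$ of polynomial equations over $k$ such that, for
$i\in\Z_{\geq0}$, the system $G(t^i,\mathbf y)=0$ has a solution in $k$ if and
only if $i\in S$.
\end{theorem}

We also use a known comparison between symbol length and essential dimension
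(see \cite{Le,Ba,CM}). We include its short proof.

\begin{lemma}\label{edim}
Let $A$ be an algebra of exponent $p$ over a finitely generated extension $F$
of $k$. Then $\len(A)\leq\ed(A)$. If $A$ is a tensor product of $r$ symbols,
then $\ed(A)\leq r+2$.
\end{lemma}

\begin{proof}
A subfield $F_0\subseteq F$ of transcendence degree $d$ over $\F_p$ has
$\dim\Omega_{F_0}=d$. By Theorem~\ref{kato}, every class of exponent $p$ over
$F_0$ is a sum of $d$ symbols. This proves the first claim.

Let $A=\bigotimes_{i=1}^r[a_i,b_i)$. The $a_i$ define a class in
$H^1(F,(\Z/p)^r)$. Embed $(\Z/p)^r$ in $k$, and let $\psi$ be the separable
additive polynomial over $k$ with this kernel. Then
$H^1(F,(\Z/p)^r)=F/\psi(F)$, so our class is defined over $k(a)$ for some
$a\in F$. We may therefore take all the $a_i$ in $k(a)$. Then $A$ is defined, as
a product of symbols, over $k(a,b_1,\dots,b_r)$.
\end{proof}

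\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be recursively enumerable and not recursive. By Theorem~\ref{h10} and
Lemma~\ref{projective} of the appendix, there is a computable sequence of
subschemes $V_i$ of a fixed projective space over $k$ such that
$V_i(k)\neq\emptyset$ if and only if $i\in S$. The number and the degrees of
their equations do not depend on $i$. We replace each $V_i$ by its union with
one fixed closed point of degree $p+1$, which preserves these properties.

Apply Theorem~\ref{universal} with $g=2c+3$. We obtain division algebras $D_i$
of one degree $p^r$ over one field $F=\F_p(t_1,\dots,t_n)$. Their structure
constants can be computed from $i$. Indeed, the form $\omega$ of
Notation~\ref{alpha} is explicit. Writing it in the basis
$\dlog t_1,\dots,\dlog t_n$ gives a product $A_i$ of $n$ symbols in the class of
$D_i$. We now enumerate all $F$-algebras $D'$ of dimension $p^{2r}$, together
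with all linear maps $M_{p^{n-r}}(D')\to A_i$, until we find an isomorphism of
algebras. The search terminates, and then $D'\cong D_i$.

If $i\in S$, then $D_i$ is totally decomposable, and by Lemma~\ref{edim} both
$\len(D_i)$ and $\ed(D_i)$ are at most $r+2$. If $i\notin S$, then both are at
least $r+2c+3$, and $D_i$ is not totally decomposable. So any of the algorithms
in the theorem would decide membership in $S$.
\end{proof}

\section{Open questions}

Our argument depends on differential forms, and it controls only decompositions
in which every factor is a symbol. It does not answer the following questions.

\begin{question}
Is total decomposability undecidable over some finitely generated field of
characteristic zero?
\end{question}

\begin{question}
Over $\F_p(t_1,\dots,t_n)$, can one decide whether a central division algebra
has any nontrivial tensor factorization? Can one decide whether it is cyclic,
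or a crossed product?
\end{question}

\section{Appendix}\label{appendix}

The first lemma is a variant of von Staudt's encoding of addition and
multiplication. The only care needed is at the points at infinity.

\begin{lemma}\label{trilinear}
Let $V\subseteq\PP^n$ be given by homogeneous equations over a field $k$. From
these equations one can construct a trilinear system $\calE$ over $k$ which, for
every extension $E/k$, has a solution over $E$ if and only if
$V(E)\neq\emptyset$. The numbers $l$ and $|\calE|$ depend only on $n$ and on the
number and the degrees of the equations.
\end{lemma}

\begin{proof}
We regard an unknown line as a point
$a=(a_1:a_0)\in\PP^1(E)=E\cup\{\infty\}$. An equation that is multilinear in one
or two unknowns is equivalent to a set of trilinear ones, obtained by
multiplying it by the coordinates of dummy unknowns in all possible ways. So we
may use the relations $a=b$, $b=1/a$, and $a=\lambda$ for $\lambda\in k$. The
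first of these lets us replace repeated unknowns by distinct ones. We also use
\[
c_1a_0b_0=c_0(a_1b_0+a_0b_1),\qquad c_1a_0b_0=c_0a_1b_1,\qquad
(a_1b_0-a_0b_1)c_0=0 .
\]
For finite $a$ and $b$, the first two equations say that $c=a+b$ and $c=ab$. For
arbitrary $a$ and $b$, each of them has at least one solution $c$. The third
says that $a=b$ or $c=\infty$.

Given a polynomial $G$ and unknowns $a^{(1)},\dots,a^{(n)}$, evaluate $G$ step by
step with a new unknown for each step, and call the result $b^{(0)}$. For
$1\leq i\leq n$ require that $b^{(i-1)}=b^{(i)}$ or $a^{(i)}=\infty$, and
require that $b^{(n)}=0$. These relations can be satisfied if and only if
\begin{equation}\label{clause}
\text{some $a^{(i)}$ is $\infty$,\quad or\quad}G(a^{(1)},\dots,a^{(n)})=0 .
\end{equation}

Now take unknowns $\rho_{ij}$ for distinct $i,j\in\{0,\dots,n\}$. Impose
$\rho_{ji}=1/\rho_{ij}$, and the product relation
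$\rho_{ih}=\rho_{ij}\rho_{jh}$ for distinct $i,j,h$. For each $j$ and each
equation of $V$, impose (\ref{clause}) on $(\rho_{ij})_{i\neq j}$, where $G$ is
obtained from the equation by setting the $j$-th variable equal to $1$.

In any solution, the condition $\rho_{ij}=\infty$ defines a strict partial order
on the indices. So there is a $j$ for which all the $\rho_{ij}$ are finite, and
these give a point of $V(E)$. Conversely, let $(v_0:\dots:v_n)\in V(E)$. Replace
the zero coordinates by an indeterminate $\varepsilon$, and let $\rho_{ij}$ be
the value of $v_i/v_j$ at $\varepsilon=0$. The inverse and product relations are
preserved by this specialization. If the $j$-th coordinate of the point is
nonzero, the second alternative in (\ref{clause}) holds. Otherwise the first one
does.
\end{proof}

Reductions from affine to projective varieties over global fields appear in
\cite{Po1}. The version below works in all characteristics. It uses the traces
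of quaternions of norm one, as in \cite{Po2}.

\begin{lemma}\label{projective}
Let $k=\F_p(t)$, and let $G(a,y_1,\dots,y_d)=0$ be a finite system of polynomial
equations over $k$. There is a finite system of homogeneous equations with
coefficients in $k[a]$, defining a projective scheme $V_a$ for each $a\in k$,
such that $V_a(k)\neq\emptyset$ if and only if $G(a,\mathbf y)=0$ has a solution
in $k$.
\end{lemma}

\begin{proof}
Choose quaternion division algebras $H_1,H_2$ over $k$ with disjoint sets of
ramified places. Let $Q_i\subseteq\PP(H_i\oplus k)$ be the quadric
$\Nrd(h)=h_0^2$. At every $k$-point of $Q_i$ we have $h_0\neq0$, so the function
$\lambda_i=\Trd(h)/h_0$ is defined there.

Suppose that $b\in k$ and that $X^2-bX+1$ is irreducible over $k_v$ for every
place $v$ at which $H_i$ ramifies. Then $k[X]/(X^2-bX+1)$ is a field that splits
$H_i$, by the local-global principle for the Brauer group. So it embeds in
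$H_i$, and $b\in\lambda_i(Q_i(k))$. The condition at $v$ holds on a nonempty open
subset of $k_v$: if the residue field has $q_v$ elements, it suffices that $b$
reduce to the trace of an element of order $q_v+1$ in its quadratic extension.
By weak approximation, every element of $k$ is a sum of an element of
$\lambda_1(Q_1(k))$ and an element of $\lambda_2(Q_2(k))$.

On $(Q_1\times Q_2)^d$, substitute for $y_j$ the function $\lambda_1+\lambda_2$
on the $j$-th factor, and clear denominators in $G$. We take $V_a$ to be the
image of the resulting subscheme under the Segre embedding.
\end{proof}

\end{document}
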